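\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\F{\mathcal{F}}
\def\K{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\fC{\mathfrak{C}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{CI-property of abelian groups of rank at most three for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the abelian DCI-groups of rank at most three. In particular, an abelian group of odd order is a DCI-group if its Sylow subgroups are elementary abelian of rank at most three. On the other hand, $C_2^3\times C_3^3$ and $C_3^4\times C_7^4$ are not DCI-groups, which disproves the conjecture of Kov\'acs and Muzychuk on direct products of DCI-groups of coprime orders. We also show that $C_p^k$ is not a DCI-group if $p\ge5$ and $k\ge 2\log_2p+7$.
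\end{abstract}
\maketitle

\section{Introduction}
The isomorphism problem for Cayley graphs goes back to a question on circulants asked by \'Ad\'am~\cite{Ad} in 1967. For a finite group $G$ and a subset $S$ not containing the identity, the \emph{Cayley digraph} $\cay(G,S)$ has vertex set $G$ and arcs $(g,sg)$, where $g\in G$ and $s\in S$. The group $G$ is a \emph{DCI-group} if $\cay(G,S)\cong\cay(G,T)$ always implies that $T=S^\alpha$ for some $\alpha\in\aut(G)$.

The DCI-property passes to subgroups, and every Sylow subgroup of an abelian DCI-group is elementary abelian or isomorphic to $C_4$ (see \cite{BF,P2}). Muzychuk~\cite{M1,M2} proved that for cyclic groups this condition is also sufficient. For abelian groups in general there are two further questions.

The first is which groups $C_p^k$ are DCI-groups. They are if $k\le5$ \cite{CL,HM,FK}, while $C_2^6$ is not \cite{N}. For odd $p$, counterexamples of rank linear in $p$ were constructed by Muzychuk~\cite{M3}, Spiga~\cite{Sp} and Somlai~\cite{So}. Somlai's examples have rank $2p+3$, and an improvement to $2p+2$ is reported in \cite{P2}.

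The second is how the Sylow subgroups interact. Kov\'acs and Muzychuk~\cite{KM} conjectured that if $G_1$ and $G_2$ are DCI-groups of coprime orders, then so is $G_1\times G_2$. The conjecture is listed as open in P\'alfy's recent account \cite{P2}. It has been verified for $C_p^k\times C_q$ with $k\le 4$ \cite{KM,MS,KR} and for $C_4\times C_p^2$ \cite{Ry}. Our starting point is the paper of Kov\'acs, Muzychuk, P\'alfy, Ryabov and Somlai~\cite{KMPRS}, who proved that $C_p\times C_n$ ($n$ square-free) and $C_p^2\times C_q^2$ are DCI-groups. Reductions to the Sylow subgroups were obtained by Dobson~\cite{Do} under arithmetic conditions on $|G|$, and by Wu, Qin, Yu and Gao~\cite{WQYG} for groups of cube-free order under the hypothesis that a complete sequence of block systems exists.

We solve the problem for all abelian groups of rank at most three, i.e., those generated by three elements.

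\begin{thm}\label{main1}
An abelian group $G$ of rank at most three is a DCI-group if and only if
\begin{enumerate}[{\rm (i)}]
\item every Sylow subgroup of $G$ is elementary abelian or isomorphic to $C_4$, and
\item if $8$ divides $|G|$, then $|G|/8$ has at most two prime factors, counted with multiplicity.
\end{enumerate}
\end{thm}

This contains both theorems of \cite{KMPRS}. It covers every abelian group of cube-free order satisfying (i), and every product $C_{p_1}^3\times\cdots\times C_{p_k}^3$ with distinct odd primes $p_i$. Condition (ii) is forced by the following examples.

\begin{thm}\label{main2}
Let $p$ be a prime and let $q_0,\ldots,q_p$ be primes congruent to $1$ modulo $p$, not necessarily distinct. Then $C_p^{p+1}\times C_{q_0}\times\cdots\times C_{q_p}$ is not a DCI-group. In particular, the conjecture of Kov\'acs and Muzychuk is false.
\end{thm}

Indeed, each of $C_2^3\times C_3^3$, $C_2^3\times C_{105}$ and $C_3^4\times C_7^4$ is a product of two DCI-groups of coprime orders. The last example shows that Theorem~\ref{main1} does not extend to rank four, even for groups of odd order. For large $p$ the DCI-property is lost well below rank $p+1$, without the help of other primes.

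\begin{thm}\label{main3}
If $p\ge5$ is a prime and $k\ge2\lfloor\log_2p\rfloor+7$, then $C_p^k$ is not a DCI-group.
\end{thm}

Theorem~\ref{main1} and the results quoted above on $C_p^5$ and $C_p^4\times C_q$ extend the list in \cite[Theorem~1.3]{KMPRS} from four primes to five.

\begin{cor}
An abelian group whose order is a product of at most five primes is a DCI-group if and only if each of its Sylow subgroups is elementary abelian or isomorphic to $C_4$.
\end{cor}

Thus no abelian counterexample to the conjecture has fewer prime factors than $C_2^3\times C_3^3$. We do not classify the abelian DCI-groups of larger rank, and we do not decide whether the largest $k$ for which $C_p^k$ is a DCI-group is bounded independently of $p$ \cite[Problem~1]{P2}.

In place of Schur rings, the proof of Theorem~\ref{main1} uses the sets that are cosets in several regular subgroups at once. These are introduced in Section~\ref{sec:sys}. Section~\ref{sec:red} contains a reduction based on Li's theorem~\cite{Li}, and hence on the classification of finite simple groups. Section~\ref{sec:twins} gives a criterion for two points to lie in the same suborbit, and Section~\ref{sec:sylow} shows how to meet it one prime at a time. The three theorems are proved in Sections~\ref{sec:proof1}--\ref{sec:proof3}. The last two sections are elementary and independent of the preceding ones.

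\medskip
\noindent{\bf Notation.}
All groups are finite and permutations act on the right. For a permutation group $A$ and a set $\Delta$, the setwise stabiliser is $A_\Delta$, and $A^\Delta$ is the group induced on $\Delta$ when $\Delta$ is invariant.

The $p$-parts of an integer $n$ and of a group element $r$ are $n_p$ and $r_p$. The largest normal $p$-subgroup and $p'$-subgroup of $A$ are $O_p(A)$ and $O_{p'}(A)$.

The class of abelian groups of rank at most three satisfying Theorem~\ref{main1}(i) is denoted by $\fC$.

\section{Systems of regular subgroups}\label{sec:sys}
A \emph{system} on a finite set $\Omega$ is a non-empty set $\F$ of pairwise isomorphic regular subgroups of $\sym(\Omega)$ from the class $\fC$, which is invariant under conjugation by $H=\langle\F\rangle$. We keep this meaning of $H$ and fix a point $o\in\Omega$. Recall that an abelian regular group is its own centraliser in the symmetric group.

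A set $E$ containing $o$ is a \emph{flat} if $R_E$ is transitive on $E$ for every $R\in\F$; its \emph{order} is $|E|$. A \emph{block} always means a block of $H$ containing $o$. The members of the corresponding partition $\Omega/B$ are called \emph{cells}. Every block $B$ is a flat, and $R_B$ is regular on each cell. A flat or block is \emph{minimal} if it is minimal among those different from $\{o\}$.

Flats are closed under intersection and are permuted by $H_o$. Let $\mathcal E$ be an $H_o$-invariant set of flats and let $R\in\F$. As $H=H_oR$, the $H$-images of the members of $\mathcal E$ are their $R$-images, and the connected components of this family of sets are the orbits of $\langle R_E:E\in\mathcal E\rangle$. So the component containing $o$ is a block which does not depend on $R$. We call it the \emph{span} of $\mathcal E$. In particular, an $H_o$-invariant flat is a block.

The groups $R_E$ induce a system on a flat $E$, whose flats are the flats contained in $E$. For a block $B$ there is an induced system on $\Omega/B$, whose flats correspond to the flats containing $B$. A \emph{section} is the induced system on $E/D$, where $E$ is a flat and $D$ is a block of the system on $E$. For a flat $E$ and a block $B$, the union $EB$ of the cells meeting $E$ is a flat with $R_{EB}=R_ER_B$, and the sections $EB/B$ and $E/(E\cap B)$ are naturally isomorphic.

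A system is \emph{tame} if it consists of a single group. Then every subgroup of this group gives a block, and all sections are tame. A system is \emph{wild} if $H=\ASL_d(p)$ in its natural action, with $d\in\{2,3\}$. It is \emph{good} if there is a chain of blocks $\{o\}=B_0\subset\cdots\subset B_k=\Omega$ such that each $B_i/B_{i-1}$ is tame or wild.

\begin{lem}\label{affine}
\begin{enumerate}[{\rm (i)}]
\item If $H$ lies in a primitive affine group $Y$ which leaves $\F$ invariant, then $\F$ is tame or wild.
\item In a wild system every proper flat is tame, and it is equal to $\{o\}$ unless $|\Omega|=8$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be the translation group. Then $|V|=p^d$ with $d\le3$.

(i): Suppose that some $R\in\F$ is different from $V$. By \cite{CDS}, $V$ carries the structure of a commutative nilpotent algebra such that $R$ consists of the maps $x\mapsto x+xa+a$, $a\in V$. Here $V^2\ne0$, so $d\ge2$. Since $d\le3$, the last non-zero power $V^k$ has dimension one. Hence $x\mapsto x+xa$ is a transvection for a suitable $a\in V^{k-1}$.

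As $H\trianglelefteq Y$, we have $V\le H$, and the transvections in $H_o$ generate a non-trivial normal subgroup of the irreducible group $Y_o$. This subgroup is irreducible by Clifford's theorem, because $d$ is a prime and a transvection is not diagonalisable. For $d\le3$ the only irreducible subgroup of $\SL_d(p)$ generated by transvections is $\SL_d(p)$ itself (see \cite{McL}; for $p=2$ the proper irreducible subgroups have odd order). Since $H$ is generated by $p$-elements, $H=\ASL_d(p)$.

(ii): If $|\Omega|=8$, then a proper flat is tame, because $\sym(4)$ has only one elementary abelian regular subgroup. Let $|\Omega|\ne8$ and suppose that $E\ne\Omega$ is a minimal flat. By $2$-transitivity its $H_o$-images cover $\Omega$, and they meet pairwise in $o$. As $d\le3$, it follows that $|E|=p$, that each $R\in\F$ is elementary abelian, and that $H$ permutes the lines of the affine space defined by $R$. If $|\Omega|=4$, then $R=V$. If $p$ is odd, then $H$ normalises $R$ by the fundamental theorem of affine geometry, and again $R=V$. This gives $H=V$, a contradiction.
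\end{proof}

\begin{lem}\label{good}
Every section of a good system is good. In a good system, a minimal flat is wild or tame of prime order, and a minimal block is wild or tame with an elementary abelian group.
\end{lem}
\begin{proof}
For a flat $E$ use the chain $E\cap B_i$, and for a quotient $\Omega/B$ use the chain $B_iB$. The factors are isomorphic to sections of the $B_i/B_{i-1}$, so they are tame or wild by Lemma~\ref{affine}(ii).

Let $E$ be a minimal flat or a minimal block, and let $i$ be least with $E\cap B_i\ne\{o\}$. Then $E\subseteq B_i$, and $E$ is isomorphic to a flat of $B_i/B_{i-1}$. So it is tame or wild. If it is tame, then every subgroup of its group gives a flat, and every characteristic subgroup gives an $H_o$-invariant flat when $E$ is a block. The assertions follow.
\end{proof}

For $R,R'\in\F$, the \emph{transition map} $f:R\to R'$ is defined by $o^r=o^{f(r)}$. In the next lemma the groups are written additively.

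\begin{lem}\label{three}
Let $\F$ be a good system of elementary abelian $p$-groups, $p$ odd, and let $R,R'\in\F$.
\begin{enumerate}[{\rm (i)}]
\item If $E$ is a tame flat, then $f$ is affine on every coset of $R_E$.
\item If a subgroup $U\le R$ of order $p^2$ contains $R_E$ for three distinct flats $E$ of order $p$, then $o^U$ is a tame flat.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in R$, the stabilisers of $E^x$ in $R$ and in $R'$ induce the same regular group on $E^x$. This is (i). In (ii), use two of the flats as coordinate axes in $U$. By (i), $f(s,t)=sa+tb+stc$ with $a,b,c\in R'$. Since $f$ is linear on a third line through the origin and $p$ is odd, $c=0$. So $f$ is a homomorphism on $U$ for every choice of $R'$.
\end{proof}

\section{DCI-groups and good systems}\label{sec:red}
We use Babai's criterion in the following form.

\begin{prop}\label{babai}
{\rm (\cite[Lemma~3.1]{B})}
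A group $G$ is a DCI-group if and only if, for every Cayley digraph $\Gamma$ of $G$, any two regular subgroups of $\aut(\Gamma)$ isomorphic to $G$ are conjugate in $\aut(\Gamma)$.
\end{prop}

\begin{lem}\label{conj}
Let $\Gamma$ be a digraph on $\Omega$, and let $R_1,R_2\le H\le\aut(\Gamma)$ with $R_1,R_2$ regular. Suppose that $\varphi:R_1\to R_2$ is an isomorphism such that $o^r$ and $o^{\varphi(r)}$ lie in the same $H_o$-orbit for all $r\in R_1$. Then $R_1$ and $R_2$ are conjugate in $\aut(\Gamma)$.
\end{lem}
\begin{proof}
The permutation $o^r\mapsto o^{\varphi(r)}$ conjugates $R_1$ to $R_2$. It preserves $\Gamma$, because the pairs $(o^r,o^s)$, $(o,o^{sr^{-1}})$, $(o,o^{\varphi(sr^{-1})})$ and $(o^{\varphi(r)},o^{\varphi(s)})$ lie in one $H$-orbit.
\end{proof}

\begin{prop}\label{li}
{\rm (\cite[Theorem~1.1]{Li}, see also \cite{J})}
Let $Y$ be a primitive group which is not affine, and let $L$ be an abelian regular subgroup of $Y$. Then $Y$ has a unique minimal normal subgroup $T^l$, acting in product action of degree $m^l$, where $l\ge1$ and $T$ is non-abelian simple. The group $L$ is a direct product of $l$ regular groups, one on each coordinate, and one of the following holds:
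\begin{enumerate}[{\rm (a)}]
\item $T=A_m$;
\item $T$ is $\PSL_2(11)$, $M_{11}$ or $M_{23}$, and $m$ is a prime;
\item $T=M_{12}$ and $m=12$;
\item $T=\PSL_d(q)$, $m=(q^d-1)/(q-1)$, and each factor of $L$ is a Singer subgroup of $\PGL_d(q)$ or, when $(d,q)=(2,8)$, another cyclic group of order $9$.
\end{enumerate}
\end{prop}

Removing non-abelian socles by conjugation is a known technique, see \cite{P1,DMMS}. We need the following version.

\begin{lem}\label{reduce}
Let $R_1,R_2\in\fC$ be isomorphic regular subgroups of a permutation group $X$. Then $R_1$ and some $X$-conjugate of $R_2$ belong to a good system of subgroups of $X$.
\end{lem}
\begin{proof}
Replace $R_2$ by a conjugate for which $H=\langle R_1,R_2\rangle$ has least order, and let $\F$ consist of the $H$-conjugates of $R_1$ and $R_2$. Then $\langle R_1,R_2^h\rangle=H$ for all $h\in H$, and this property passes to every quotient $\Omega/B$. By Lemma~\ref{affine}(i) it is therefore enough to show that $H_B^B$ is affine for a minimal block $B$. Suppose not, and apply Proposition~\ref{li}.

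The groups $L_i=(R_i)_B$ fix all cells, so $H$ has a minimal normal subgroup $M$ fixing all cells. It induces $T^l$ on each cell. Hence $M=T_1\times\cdots\times T_k$, where each $T_j$ acts on some cell as one of the simple factors of $T^l$. On that cell we see that $L_i$ normalises $T_j$, and that $C_{T_j}(L_i)$ corresponds to the intersection of $T$ with a factor of the regular group induced by $L_i$.

We find non-trivial solvable subgroups $U_1,U_2\le M$, conjugate in $M$, such that $R_i$ normalises $U_i$. Then $R_1$ and a conjugate of $R_2$ lie in $N_H(U_1)<H$, which is a contradiction.

Except in case (a) with $m=8$, we take $U_i=O_\ell(C_M(L_i))$ for the following prime $\ell$, and check conjugacy in each $T_j$.

In (a), $m$ is not a power of $2$, and we let $\ell$ be an odd prime divisor of $m$. Semiregular elementary abelian $\ell$-subgroups of the same order are conjugate in $\sym(m)$. They are conjugate in $A_m$ too, because such a subgroup is normalised by an odd permutation: interchange two orbits or, if there is only one, multiply a coordinate by a primitive root.

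In (b) take $\ell=m$ and use Sylow's theorem. In (c) take $\ell=3$; the fixed-point-free elements of order $3$ in $M_{12}$ form one class. In (d), $C_9\notin\fC$, so only Singer subgroups occur. They are conjugate under $\PSL_d(q)$, and we let $\ell$ divide the order $m/\gcd(d,q-1)>1$ of their intersection with $T$.

Finally, let $T=A_8$ and $m=8$. Then $l=1$ and $L_i=O_2(R_i)\cong C_2^3$, and $L_i$ acts on $T_j$ as the regular subgroup $C_{T_j}(L_i)$ of $A_8$ does. An element of $O_{2'}(R_i)$ normalising $T_j$ centralises this subgroup, hence it centralises $T_j$. So we can choose Sylow $2$-subgroups of the $T_j$ which contain the groups $C_{T_j}(L_i)$ and are permuted by $O_{2'}(R_i)$. Let $U_i$ be their product.
\end{proof}

\section{Twins}\label{sec:twins}
Two points are \emph{twins} if they belong to the same flats, and they lie in the same cell of every tame section $E/D$ such that $E$ contains them. Twins remain twins in a flat containing them and in every quotient.

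\begin{lem}\label{primes}
Let $r\in R$ and $s\in R'$, where $R,R'\in\F$. If $o^{r_p}$ and $o^{s_p}$ are twins for every prime $p$, then $o^r$ and $o^s$ are twins.
\end{lem}
\begin{proof}
A flat $E$ contains $o^r$ if and only if $r\in R_E$, that is, if and only if it contains every $o^{r_p}$. On a tame section, $r_p$ and $s_p$ induce the same element of the regular group, and hence so do $r$ and $s$.
\end{proof}

The next proposition is the main tool of the paper. Claim~1 in its proof is a character-theoretic analogue of a familiar argument which compares the kernels of a group on different cells (cf.\ \cite[Section~4]{KMPRS}). The supports of Fourier coefficients play a related role in \cite{WQYG}.

\begin{prop}\label{twins}
In a good system, twins lie in the same $H_o$-orbit.
\end{prop}
\begin{proof}
Let $\delta$ and $\delta'$ be twins. We use induction on $|\Omega|$, so we may assume that no proper flat contains $\delta$. Applying induction to quotients, we obtain that
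\begin{equation}\label{eq:ind}
\text{for every block $B\ne\{o\}$, the orbit $(\delta')^{H_o}$ meets the cell of $\Omega/B$ containing $\delta$.}
\end{equation}
Hence we may also assume that $\delta^{H_o}$ is not invariant under any non-trivial normal subgroup of $H$.

\step{Claim 1.} For every block $B$, the kernel $K$ of $H$ on $\Omega/B$ is faithful on each cell.
\medskip

Let $B^*$ be the cell containing $\delta$. Let $\theta$ be an irreducible character of $K$ occurring in the permutation characters on both $B$ and $B^*$, and let $E$ be the union of all cells on which $\theta$ occurs. Take $R\in\F$ and $x\in R$. The conjugate character $\theta^x$ occurs on $B^x$, and it has the same restriction to $R_B$ as $\theta$. Since $R_B$ is abelian and regular on $B^x$, distinct constituents on $B^x$ have distinct restrictions to $R_B$. Thus $B^x\subseteq E$ if and only if $\theta^x=\theta$. So $E$ is a flat containing $\delta$. It follows that $E=\Omega$ and that $\theta$ is $H$-invariant.

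Consequently, the intersection $K_0$ of the kernels of all such $\theta$ is normal in $H$. The characteristic function of $\delta^{K_o}$ is a $K_o$-fixed vector of the permutation module on $B^*$. By Frobenius reciprocity it has non-zero components only in constituents which also occur on $B$, so it is fixed by $K_0$. Hence $\delta^{H_o}$ is $K_0$-invariant, and $K_0=1$. As $K_0$ contains the kernel of $K$ on $B$, the claim follows.

\step{Claim 2.} For every $R\in\F$ and every prime $p$, the group $O_{p'}(R)$ centralises $O_p(H)$.
\medskip

Let $M=O_p(H)$ and $B=o^M$. Then $R_B$ is a $p$-group, and $C_M(R_B)\le R_B$ by Claim~1. So $R_B\times O_{p'}(R)$ acts on the $p$-group $M$, and its $p'$-factor centralises the fixed points of its $p$-factor. By Thompson's $A\times B$ lemma \cite[Theorem~5.3.4]{Go}, the $p'$-factor centralises $M$. The claim is proved.
\medskip

Let $Z=Z(H)$. It lies in every member of $\F$, and by Claim~1 it is the kernel of the action of $H$ on the set of $Z$-orbits. If $Z$ is transitive, then $\F$ is tame and $\delta=\delta'$. Otherwise choose a block $B$ such that $\bar B=B/o^Z$ is a minimal block of $\Omega/o^Z$. By Lemma~\ref{good}, $\bar B$ is tame or wild, of order $p^d$ say. Put
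$$N=\langle R_B:R\in\F\rangle\trianglelefteq H.$$
By Claim~1, $Z(N)$ lies in every $R_B$. Hence $Z(N)=Z$, and $N$ is not abelian.

\step{Case 1.} $\bar B$ is tame.
\medskip

Now $N/Z$ is an elementary abelian $p$-group and $N=O_p(N)Z$. The stabiliser $A=N_o$ is non-trivial. Fix $R\in\F$. By Claim~1, taking commutators embeds $A$ in $\Hom(R_B/Z,Z)$, so $p$ divides $|Z|$.

The group $AZ/Z$ acts trivially on $\bar B$, but not on $\Omega/o^Z$. So it is not normalised by $R$. It is normalised by $R_B$, and also by $O_{p'}(R)$ in view of Claim~2. Hence the number of its $R$-conjugates is a power of $p$ which is greater than $1$ and divides $|\Omega/B|$. Since $|\Omega|_p\le p^3$, we obtain
$$|Z|_p=|\bar B|=|\Omega/B|_p=p.$$
Thus $|A|=p$ and $N/Z\cong C_p^2$, and $p$ of the $p+1$ subgroups of order $p$ in $N/Z$ are point stabilisers on $\Omega/o^Z$. The semiregular group $R_B/Z$ must be the remaining one, for every $R\in\F$. Then $N=R_B$ is abelian, a contradiction.

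\step{Case 2.} $\bar B$ is wild.
\medskip

A wild section of order $4$ has cyclic members. So if $p=2$ or $d=3$, then $|\Omega|_p=p^d$. In particular, if $p$ divides $|Z|$, then $p$ is odd, $d=2$, $|Z|_p=p$ and $p\nmid|\Omega/B|$.

We show first that the kernel $K$ of $N$ on $\bar B$ is $Z$. By Claim~1 it embeds in a direct power of $Z$. For $q\ne p$, Claim~2 shows that $O_q(K)$ is centralised by all the groups $O_p(R_B)$. These generate $N$ together with $Z$, so $O_q(K)\le Z$. If $O_p(K)\ne1$, then $p$ divides $|Z|$, so $O_{p'}(R)$ is transitive on $\Omega/B$. As it centralises $O_p(K)$, the latter fixes every $Z$-orbit and lies in $Z$.

Thus $N/Z\cong\ASL_d(p)$. Putting $M=O_p(N)$, we have $N=N_oMZ$, where $N_o\cong\SL_d(p)$ and $MZ$ is regular on $B$. We claim that $[M,N]$ is a complement to $Z$ in $MZ$. This is clear if $p\nmid|Z|$.

Let $p$ divide $|Z|$. Then $|M|=p^3$. Let $\iota$ be the central involution of $N_o$; it inverts $MZ/Z$. The $p$-group $R_B/Z$ centralises a non-zero translation, and hence contains it. So there is $x\in(M\cap R_B)\setminus Z$. The group $\langle x\rangle O_p(Z)$ is elementary abelian and $\iota$-invariant, so we may assume that $x^\iota=x^{-1}$. Then $x$ is the only element of $xO_p(Z)$ inverted by $\iota$.

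Given $y\in M$, there is $u\in N_o$ with $uy\in R_B$. As $uy$ centralises $x$, the element $u$ fixes $xO_p(Z)$. It commutes with $\iota$, so it fixes $x$. Hence $y$ centralises $x$. Therefore $|M:Z(M)|\le p$, so $M$ is abelian and $M=O_p(Z)\times[M,\iota]$. Both factors are $N_o$-invariant, and $[M,N]=[M,\iota]$, as claimed.

The orbit $W$ of $o$ under $[M,N]$ is a block with $W\cong\bar B$, so it is wild. By Claim~1, the normal subgroup $N^*=\langle R_W:R\in\F\rangle$ acts faithfully as $\ASL_d(p)$ on each cell of $\Omega/W$. We show that $N^*_o$ fixes a point in every cell.

The group $O_{p'}(R)$ centralises $O_p(N^*)$, which is self-centralising in $N^*$. So it centralises $N^*/O_p(N^*)$ and, by coprimeness, $N^*$. This suffices if $p\nmid|\Omega/W|$. Otherwise $p$ is odd and $d=2$. Then the point stabilisers on every cell are the centralisers of the involutions of $N^*$, which suffices again.

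The set $C$ of fixed points of $N^*_o$ is a proper block meeting each cell of $\Omega/W$ in exactly one point. It contains neither $\delta$ nor $\delta'$. Let $W^*$ be the cell containing $\delta$. By \eqref{eq:ind}, the orbit $(\delta')^{H_o}$ meets $W^*\setminus C$. Since $N^*_o$ is transitive on $W^*\setminus C$, this orbit contains $\delta$.
\end{proof}

\section{Isomorphisms between Sylow subgroups}\label{sec:sylow}
Let $\F$ be a good system, $p$ a prime, $R,R'\in\F$, $P=O_p(R)$ and $P'=O_p(R')$. An isomorphism $\varphi:P\to P'$ is \emph{admissible} if $o^a$ and $o^{\varphi(a)}$ are twins for all $a\in P$. Equivalently, $\varphi(P_D)=P'_D$ for every flat $D$, and $a$ and $\varphi(a)$ act identically on every tame section $D/D'$ with $a\in P_D$.

Let $E$ be the smallest flat with $|E|_p=|\Omega|_p$, and let $C$ be the span of the flats of $p'$-order contained in $E$. Both are blocks. We call $E/C$ the \emph{$p$-core} of $\F$.

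\begin{prop}\label{adm}
An admissible isomorphism $P\to P'$ exists, except possibly when $p=2$ and the $2$-core has order $8$.
\end{prop}
\begin{proof}
We use induction on $|\Omega|$. For a flat $D$ put $\hat D=(D\cap E)C$. Then $P_{\hat D}=P_D$ and $P'_{\hat D}=P'_D$. If $D/D'$ is tame, then so is $\hat D/\hat D'$: it arises from $D/D'$ by passing to a subgroup and a quotient, neither of which changes the Sylow $p$-subgroup. So an isomorphism admissible for $E/C$ is admissible for $\Omega$. Thus we may assume that no proper flat has order divisible by $|P|$, and that every flat other than $\{o\}$ has order divisible by $p$.

Let $P\cong C_4$. A tame section of order divisible by $4$ can only be $\Omega/\{o\}$, and then $R=R'$. If there is no such section, every isomorphism is admissible. From now on $P$ is elementary abelian, and we write it additively. By Lemma~\ref{good} the minimal flats have $p$-power order, and so does their span $B$.

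\step{Case 1.} $B\ne\Omega$.
\medskip

Here $P_B\ne P$, so $|B|\le p^2$. Call a flat $D$ \emph{large} if $|D|_p>|D\cap B|$, that is, if $P_D\not\le P_B$. Let $Z$ be the intersection of $B$ with all large flats. It is $H_o$-invariant, so it is a block. Every large flat contains a minimal flat, and so meets $B$ non-trivially. Hence $Z=B$ if $B$ is a minimal flat.

Otherwise $|B|=p^2$ and $|P|=p^3$. Suppose that two large flats $D_1,D_2$ meet $B$ in distinct flats of order $p$. Then $P_{D_1}$ and $P_{D_2}$ are planes meeting in a line outside $P_B$. So $D_1\cap D_2$ is a large flat meeting $B$ trivially, which is impossible.

In either case $Z\ne\{o\}$ and $|B/Z|\le p$, so $B/Z$ is tame. By induction there are admissible isomorphisms $\psi:P_B\to P'_B$ for $B$ and $\bar\varphi:P/P_Z\to P'/P'_Z$ for $\Omega/Z$. They agree on $P_B/P_Z$, since $B/Z$ is tame. So there is an isomorphism $\varphi:P\to P'$ extending $\psi$ and inducing $\bar\varphi$.

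If a flat $D$ is not large, then $P_D=P_{D\cap B}$, and the conditions for $D$ and its tame sections $D/D'$ follow from those for $\psi$. If $D$ is large, then $Z\subseteq D$, and the conditions follow from those for $\bar\varphi$ once we know that $Z\subseteq D'$ for each tame section $D/D'$. This is clear if $D'$ is large. Otherwise take $t\in P_D\setminus P_B$. As $D/D'$ is tame, the orbit of $o$ under $\langle R_{D'},t\rangle$ is a flat. It is large and meets $B$ in $D'\cap B$, so again $Z\subseteq D'$.

\step{Case 2.} $B=\Omega$.
\medskip

Now $R=P$ and $R'=P'$. If $\Omega$ is tame, take the identity; this covers $p=2$, because the order $8$ is excluded. So let $p$ be odd. If $\Omega$ is wild, then every isomorphism is admissible by Lemma~\ref{affine}(ii). Two possibilities remain. Let $f:R\to R'$ be the transition map.

\step{Subcase 2A.} Every minimal flat has order $p$.
\medskip

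Let $Z$ be a minimal block. It is tame, since otherwise it would be a minimal flat of order at least $p^2$. Choose a basis of $R$ which extends a basis of $R_Z$ and whose members generate stabilisers of minimal flats. By Lemma~\ref{three}(i), $f$ is affine in each coordinate separately, and it is affine on each coset of $R_Z$.

We claim that $f$ is a polynomial map of degree at most $2$. This is clear unless $|R|=p^3$ and $|Z|=p$. In that case
$$f(x_1,x_2,x_3)=f(0,x_2,x_3)+x_1\lambda(x_2,x_3)z',$$
where $z'$ generates $R'_Z$. The function $\lambda$ is affine in each variable and has no zeros, so it is constant. The claim follows.

Let $\varphi$ be the linear part of $f$, so that $\varphi(a)=\frac12(f(a)-f(-a))$. This formula shows that $\varphi(R_D)\le R'_D$ for every flat $D$. It also shows that $\varphi$ and $f$ agree on every tame section, where $f$ induces a homomorphism. In particular, $\varphi(R_D)=R'_D$ for the minimal flats $D$. These groups generate $R'$, so $\varphi$ is an admissible isomorphism.

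\step{Subcase 2B.} $|\Omega|=p^3$ and there is a wild minimal flat $W$ of order $p^2$.
\medskip

Any other proper flat meets $W$ trivially, and so has order at most $p$. Hence $W$ is a block. As $B=\Omega$, there is a flat $F$ of order $p$. We show that it is unique.

Let $K=\langle R_W:R\in\F\rangle$ and let $W^*\ne W$ be a cell of $\Omega/W$. The flats of order $p$ meet $W^*$ in distinct points, which form a $K_o$-invariant set $\Sigma$. The group $Y$ induced by $K_o$ on $W^*$ has $p$-power index in $K^{W^*}=\ASL_2(p)$. So its linear part is transitive on the non-zero vectors and contains $-1$. If $Y$ contains a non-trivial translation, then it is transitive. Otherwise it has a central involution, so it fixes one point and is transitive on the others.

Therefore $|\Sigma|\ge2$ would imply $|\Sigma|\ge p^2-1$. Then $\Sigma$ would contain an orbit of a subgroup of order $p$ of $R_W$, and Lemma~\ref{three}(ii) would give a tame flat of order $p^2$, a contradiction.

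So the only non-trivial tame sections are $F/\{o\}$ and $\Omega/W$. Any isomorphism that maps $R_W$ to $R'_W$ and agrees with $f$ on $R_F$ is admissible.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof1}
The necessity of (i) was quoted in the introduction. The necessity of (ii) follows from Theorem~\ref{main2} with $p=2$, because the DCI-property passes to subgroups.

Let $G$ satisfy (i) and (ii). Let $R_1,R_2\cong G$ be regular groups of automorphisms of a digraph $\Gamma$ on $\Omega$. By Proposition~\ref{babai} we have to show that they are conjugate in $\aut(\Gamma)$. By Lemma~\ref{reduce} we may assume that they belong to a good system with $H\le\aut(\Gamma)$. Write $\alpha\sim\beta$ if two points lie in the same $H_o$-orbit.

If the $2$-core does not have order $8$, then Proposition~\ref{adm} gives an admissible isomorphism for every prime. Their product $\varphi:R_1\to R_2$ satisfies $o^r\sim o^{\varphi(r)}$ by Lemma~\ref{primes} and Proposition~\ref{twins}, and Lemma~\ref{conj} finishes the proof.

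For the rest of the section, the $2$-core $E/C$ has order $8$. Write $R_i=P_i\times Q_i$, where $P_i\cong C_2^3$ and $|Q_i|$ has at most two prime factors. A Sylow $2$-subgroup $S$ of $H$ containing $P_1$ has an orbit $\Delta$ of length $8$. Conjugating $S$ by an element of $R_1$, we may assume that $o\in\Delta$. Replacing $R_2$ by an $H$-conjugate, we may assume that $P_2\le S$. Then the transition map restricts to a bijection $f:P_1\to P_2$. Let $\varphi:Q_1\to Q_2$ be a product of admissible isomorphisms. As above,
\begin{equation}\label{eq:f}
o^{ab}\sim o^{f(a)\varphi(b)}\qquad(a\in P_1,\ b\in Q_1).
\end{equation}
If $f$ is an isomorphism, we are done by Lemma~\ref{conj}. Suppose that it is not.

A central involution of $S^\Delta$ lies in both $P_1^\Delta$ and $P_2^\Delta$. So there is an involution $z\in P_1$ with $f(az)=f(a)f(z)$ for all $a$. Modulo $z$ and $f(z)$, the map $f$ is an identity-preserving bijection between groups of type $C_2^2$, hence an isomorphism. Call $a,c\in P_1$ \emph{independent} if $\langle a,c,z\rangle=P_1$. Since $f$ is not an isomorphism, $f(ac)=f(a)f(c)f(z)$ for all independent $a,c$. For any $c\notin\langle z\rangle$, interchanging the values $f(c)$ and $f(cz)$ turns $f$ into an isomorphism. By \eqref{eq:f} and Lemma~\ref{conj}, it is therefore enough to find $c\in P_1\setminus\langle z\rangle$ such that
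\begin{equation}\label{eq:free}
o^{cb}\sim o^{czb}\qquad\text{for all }b\in Q_1.
\end{equation}

For $a\in P_1$ put $\tau_a=af(a)\in S_o$. If $a,c$ are independent, then $\tau_a$ maps $o^c$ to $o^{cz}$. Let $D_a\subseteq E$ be the smallest flat containing $o^a$, and put $W_a=D_a\cap C$. By a \emph{$W_a$-coset} we mean an orbit of $(R_1)_{W_a}$ in $C$.

\step{Claim 1.}
(i) If $D/D'$ is tame and $o^a\in D$, then $W_a\subseteq D'$.

(ii) If $x$ and $y$ belong to members of $\F$ and $o^x=o^y=o^a$, then $xy^{-1}$ maps every $W_a$-coset to itself.
\medskip

In (i), the Sylow $2$-subgroup of the group on $D/D'$ defines a flat containing $o^a$, and hence $D_a$. The assertion follows as $|W_a|$ is odd. For (ii), observe that $D_a$ is the smallest flat of odd index in $D_aC$, so it is a block of the system on $D_aC$. Both $x$ and $y$ stabilise $D_a$, and so they fix every cell of $D_aC/D_a$. Also $xy^{-1}$ fixes $o$ and stabilises $C$. The cells meet $C$ in the $W_a$-cosets, which proves (ii).

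\step{Claim 2.} Let $a,c$ be independent. Then \eqref{eq:free} holds if $W_c=C$. It also holds if $E=\Omega$ and $\tau_a$ maps every $W_c$-coset to itself.
\medskip

Put $\tau=\tau_a$. The image of $o^{czb}$ under $\tau$ is $o^{(cz)^\tau b^\tau}$, where $(cz)^\tau b^\tau\in R_1^\tau$ and $o^{(cz)^\tau}=o^c$. By Proposition~\ref{twins} it suffices to show that this image is a twin of $o^{cb}$. A flat containing either point contains $o^c$. So, as in Lemma~\ref{primes}, we only have to check that $o^b$ and $o^{b^\tau}=(o^b)^\tau$ are not separated by a flat $D$ containing $o^c$, or by a tame section $D/D'$ of such a flat.

Under the second hypothesis, the two points lie in the same $W_c$-coset, and Claim~1(i) applies.

Let $W_c=C$. The two points lie in the same cell of $\Omega/E$, because $P_1$ and $P_2$ act trivially on $\Omega/E$. Since $C\subseteq D$, the index of $D$ in $DE$ is a power of $2$. As $b$ and $b^\tau$ have odd order, each of the two points lies in $D$ if and only if it lies in $DE$. So $D$ does not separate them. If both lie in $D$ and $D/D'$ is tame, then $C\subseteq D'$ by Claim~1(i). Thus $b$ and $b^\tau$ induce elements of odd order on $D/D'$ which differ by a $2$-element, and so are equal. The claim is proved.
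\medskip

We may now assume that $W_c\ne C$ for all $c\notin\langle z\rangle$. If all these $W_c$ were trivial, then the span of the flats of $2$-power order would contain $E$, forcing $C=\{o\}=W_c$. Hence $C$ contains a proper non-trivial flat. It follows that $|C|=|Q_1|$ is a product of two primes and $E=\Omega$.

If $W_a\subseteq W_c$ for some independent $a,c$, then we are done by Claims~1(ii) and~2. Otherwise fix independent $a,c$. The flats $W_a$, $W_c$, $W_{ac}$ are distinct and of prime order. So $Q_1\cong C_q^2$ for an odd prime $q$, and $C$ is tame by Lemma~\ref{three}(ii). Therefore $S_o$ acts linearly on $C\cong\K_q^2$. Let $s$ and $t$ be the linear maps induced by $\tau_a$ and $\tau_c$. By Claim~1(ii), the images of $s-1$ and $t-1$ lie in $W_a$ and $W_c$, respectively. Moreover,
$$\tau_a^{-1}\tau_c=(ac)^{f(a)}\cdot f(a)f(c),$$
and both factors on the right are involutions mapping $o$ to $o^{acz}$. So the image of $s^{-1}t-1$ lies in $W_{acz}\ne C$.

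Hence $us=ut$ for some vector $u\ne0$, and $u(s-1)=u(t-1)\in W_a\cap W_c=0$. By Maschke's theorem, $\langle u\rangle$ has a complement invariant under the $2$-group $\langle s,t\rangle$. This line contains the images of $s-1$ and $t-1$. Since $W_a\ne W_c$, one of $s,t$ is the identity, and Claim~2 applies. This completes the proof of Theorem~\ref{main1}.

\section{Proof of Theorem~\ref{main2}}\label{sec:proof2}
The examples in this section and the next build on isomorphisms of the form $(x,z)\mapsto(x,z+g(x))$, as in \cite{M3,Sp,So}. Both use the following observation.

\begin{lem}\label{trace}
Let $v_1,\ldots,v_N$ be vectors in an $\K_p$-space $V$, and let $Z=\{z\in\K_p^N:\sum_iz_iv_i=0\}$. Then $\sum_iL(v_i)_i=0$ for every linear map $L:V\to Z$.
\end{lem}
\begin{proof}
The sum is the trace of the map $x\mapsto\sum_iL(x)_iv_i$, which is zero.
\end{proof}

Let $V=\K_p^2$. Put $v_j=(1,j)$ for $0\le j<p$ and $v_p=(0,1)$, and let $Z\le\K_p^{p+1}$ be the space of relations among these vectors, as in Lemma~\ref{trace}. Let $Q=\K_{q_0}\times\cdots\times\K_{q_p}$, and choose $\zeta_j\in\K_{q_j}^*$ of order $p$. Since $\dim Z=p-1$, the additive group $G=V\times Z\times Q$ is the group in the theorem. For $0\le j\le p$ and $\varepsilon\in\K_p$ put
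$$S_j=\{(v_j,z,t)\in G:t_j=\zeta_j^{z_j}\},\qquad
T_\varepsilon=\Big\{\big(0,0,(\zeta_j^{e_j})_j\big):\sum_je_j=\varepsilon\Big\},$$
and let
$$S=T_0\cup S_0\cup\cdots\cup S_p,\qquad S'=T_{-1}\cup S_0\cup\cdots\cup S_p.$$

\step{Claim 1.} $\cay(G,S)\cong\cay(G,S')$.
\medskip

Define $\delta_j(x)=\lambda$ if $x=\lambda v_j$, and $\delta_j(x)=0$ if $x\notin\langle v_j\rangle$. Then $\sum_j\delta_j(x)v_j=x=x_1v_0+x_2v_p$. Put
$$g_0(x)=\delta_0(x)-x_1,\qquad g_p(x)=\delta_p(x)-x_2,\qquad g_j=\delta_j\quad(0<j<p).$$
Thus $g(x)=(g_j(x))_j\in Z$. The function $\kappa_j(x)=g_j(x+v_j)-g_j(x)$ is the characteristic function of the line $\langle v_j\rangle$, decreased by $1$ if $j\in\{0,p\}$. Every $x\in V$ lies on $1$ or $p+1$ of these lines. Hence
$$\kappa_j(x+v_j)=\kappa_j(x)\qquad\text{and}\qquad\sum_j\kappa_j(x)=-1.$$
Consider the permutation
$$F:(x,z,t)\mapsto\big(x,\ z+g(x),\ (\zeta_j^{\kappa_j(x)}t_j)_j\big).$$
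Take an arc starting at a vertex with first coordinate $x$. If its difference is $(v_j,z,t)\in S_j$, then $F$ changes $z_j$ to $z_j+\kappa_j(x)$ and $t_j$ to $\zeta_j^{\kappa_j(x)}t_j$, so the new difference is in $S_j$. If its difference is in $T_0$, then the new one is in $T_{-1}$. As $|S|=|S'|$, the map $F$ is an isomorphism.

\step{Claim 2.} No automorphism of $G$ maps $S$ to $S'$.
\medskip

Suppose that $\alpha$ does. It acts as an automorphism $A$ on $V\times Z$ and as an automorphism $\mu$ on $Q$. The map $A$ preserves the set $\{v_0,\ldots,v_p\}\times Z$. The group of translations preserving this set is $Z$, since $p\nmid p+1$. So $A$ preserves $Z$ and permutes the $v_j$ modulo $Z$. Thus there are a linear map $L:V\to Z$ and a permutation $\pi$ such that
$$A(v_j,0)=(v_{\pi(j)},L(v_{\pi(j)}))\qquad(0\le j\le p).$$
Let $\mathbf 1=(1,\ldots,1)\in Q$. For every $j$ we have $(v_j,0,\mathbf 1)\in S_j$, so its image lies in $S_{\pi(j)}$. Hence $\mu(\mathbf 1)_k=\zeta_k^{L(v_k)_k}$ for every $k$. By Lemma~\ref{trace}, $\alpha$ maps $(0,0,\mathbf 1)\in S$ into $T_0$, which is disjoint from $S'$. This contradiction completes the proof of Theorem~\ref{main2}.

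\section{Proof of Theorem~\ref{main3}}\label{sec:proof3}
We start from a planar configuration which computes the binary expansion of $p$. Such von Staudt constructions are known in matroid theory, see Brylawski~\cite{Br}. Our use of one is that it does not lift from $\Z/p\Z$ to $\Z/p^2\Z$.

Let $m=\lfloor\log_2p\rfloor$ and $n_k=\lfloor p/2^{m-k}\rfloor$. Then $n_0=1$, $n_m=p$ and $n_{k+1}=2n_k+\varepsilon_k$ with $\varepsilon_k\in\{0,1\}$. Consider the integer vectors
\begin{gather*}
X=(1,0,0),\quad Y=(0,1,0),\quad O=(0,0,1),\quad I=(1,1,1),\quad J=(0,1,1),\\
D_\pm=(1,\pm1,0),\quad A_k=(n_k,0,1),\quad B_k=(n_k,n_k+\varepsilon_k,1)\qquad(0\le k<m).
\end{gather*}
List them without repetition as $v_1=X$, $v_2=Y$, $v_3=O,\ldots,v_N$, so that $N\le2m+7$. It suffices to show that $C_p^N$ is not a DCI-group.

Modulo $p$ the $v_i$ give distinct points of the projective plane of $V=\K_p^3$. All except $Y$ and $D_-$ lie on the lines $OX$, $OD_+$ and $JD_+$, each of which contains at most $m+2$ of them. Any other line contains at most four. So, as $p\ge5$, no $p$ of the points are collinear.

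Choose integer linear forms $\ell_j$ representing the lines of the plane. Call $(i,j)$ \emph{incident} if $p\mid\ell_j(v_i)$, and in that case let $b_{ij}\in\K_p$ be the residue of $\ell_j(v_i)/p$.

\step{Claim.} The $v_i$ and $\ell_j$ cannot be changed by multiples of $p$ so that $p^2\mid\ell_j(v_i)$ for all incident pairs.
\medskip

Suppose that they can, and work in the projective plane over $\Z/p^2\Z$. There, two points which are distinct modulo $p$ lie on a unique line, and dually. After a linear transformation, the frame $X,Y,O,I$ has the coordinates displayed above. The same then holds, up to unit factors, for all the other points, since
\begin{gather*}
A_0=OX\cap YI,\quad J=OY\cap XI,\quad D_+=OI\cap XY,\quad D_-=A_0J\cap XY,\\
B_k=YA_k\cap OD_+\ \text{ or }\ YA_k\cap JD_+,\qquad A_{k+1}=B_kD_-\cap OX\quad(k<m-1).
\end{gather*}
The line $B_{m-1}D_-$ has equation $x_1+x_2=px_3$. It passes through $O$ modulo $p$, but not modulo $p^2$. The claim follows.
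\medskip

Thus the equations $\ell_j(u_i)+\lambda_j(v_i)=-b_{ij}$, one for each incident pair, have no solution with $u_i\in V$ and $\lambda_j\in V^*$. By linear algebra there are $a_{ij}\in\K_p$, vanishing on the non-incident pairs, such that over $\K_p$
\begin{equation}\label{eq:stress}
\sum_ja_{ij}\ell_j=0\ \text{ for all }i,\qquad
\sum_ia_{ij}v_i=0\ \text{ for all }j,\qquad
\sum_{i,j}a_{ij}b_{ij}\ne0.
\end{equation}
For $x\in\Z^3$ define
$$g_i(x)=\sum_ja_{ij}\lfloor\ell_j(x)/p\rfloor\in\K_p.$$
By the first relation in \eqref{eq:stress}, $g_i(x)$ depends only on $x$ modulo $p$. By the second, $g=(g_i)_i$ maps $V$ to the space $Z$ of Lemma~\ref{trace}. Furthermore, $g_i(x+v_i)-g_i(x)$ is the constant $c_i=\sum_ja_{ij}b_{ij}$, and $\sum_ic_i\ne0$.

Let $G=V\times Z\cong C_p^N$ and $U=\{2v_1,3v_2,4v_3\}\subset V$. Put
$$S=(U\times Z)\cup\bigcup_i\{(v_i,z):z_i=0\},\qquad
S'=(U\times Z)\cup\bigcup_i\{(v_i,z):z_i=c_i\}.$$
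The map $(x,z)\mapsto(x,z+g(x))$ is an isomorphism from $\cay(G,S)$ to $\cay(G,S')$.

Suppose that $S^\alpha=S'$ for some $\alpha\in\aut(G)$. The projection of $S'$ to $V$ contains no affine line, because it avoids $0$ and no $p$ points of the configuration are collinear. So $\alpha$ maps the affine subspace $\{2v_1\}\times Z$ into a coset of $Z$, and $Z^\alpha=Z$. Each $v_i$ lies in the span of the others, so $z_i$ is a non-zero functional on $Z$. Hence the map induced by $\alpha$ on $V$ preserves both $U$ and $\{v_1,\ldots,v_N\}$. It therefore permutes $v_1,v_2,v_3$, and it fixes each of them because $2,3,4$ are distinct modulo $p$.

Thus $(x,0)^\alpha=(x,L(x))$ for a linear map $L:V\to Z$. Since $(v_i,0)\in S$, we obtain $L(v_i)_i=c_i$ for all $i$. This contradicts Lemma~\ref{trace} and completes the proof of Theorem~\ref{main3}.

\end{document}
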